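# Quadratic convergence of a semismooth Newton method under an error bound alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Superlinear convergence of semismooth Newton methods is known under nonsingularity of the generalized Jacobians. It is also known under an error bound combined with strict complementarity, special structure, or a uniform form of semismoothness. We show that the error bound and semismoothness at a single point suffice. Our method converges globally for averaged fixed-point problems and for nonconvex composite programs. In the nonconvex case we also use the standard separation of stationary values, which is automatic for semialgebraic data. Convergence is Q-superlinear, and Q-quadratic under strong semismoothness. In the latter case an iteration eventually costs one matrix factorization and at most $n-1$ rank-one corrections. We prove that the resulting order $2^{1/n}$ per oracle call is optimal for general semismooth equations. Finally, for semismoothness of order $\alpha$ and a Hölder error bound of exponent $\gamma$, superlinear convergence can be guaranteed if and only if $\gamma(1+\alpha)>1$.

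## 1. Introduction

### 1.1 Setting

We seek a zero of $F:\mathbb R^n\to\mathbb R^m$. Write $Z=F^{-1}(0)$ and $r(x)=\|F(x)\|$, and let $\mathbb B(x,s)$ be the closed Euclidean ball. An oracle call at $x$ returns $F(x)$ and a matrix $J(x)$. Put
$$\omega_z(s)=\sup_{\|y-z\|\le s}\|F(y)-F(z)-J(y)(y-z)\|.$$

The pair $(F,J)$ is *semismooth at $z$* if $J$ is bounded near $z$ and $\omega_z(s)=o(s)$. This implies that $F$ is continuous at $z$. The pair is semismooth *of order* $\alpha\in(0,1]$ if moreover $\omega_z(s)=O(s^{1+\alpha})$, and *strongly semismooth* if $\alpha=1$. These conditions follow from the usual ones [2] when $J$ is any selection of the Clarke Jacobian. Locally Lipschitz semialgebraic maps are semismooth [3].

The *error bound* of exponent $\gamma\in(0,1]$ at $\bar x$ is
$$\operatorname{dist}(x,Z)\le\kappa\, r(x)^\gamma\quad\text{for all }x\text{ near }\bar x.\tag{EB$_\gamma$}$$

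We treat three settings.

**(A) Averaged operators.** Here $m=n$, the map $T=I-F$ is averaged nonexpansive, and $Z\ne\emptyset$. This covers forward–backward splitting, Douglas–Rachford splitting and ADMM for convex problems.

**(B) Nonconvex composite programs.** Let $\varphi=f+h$ be bounded below, where $\nabla f$ is $L_f$-Lipschitz and $h$ is proper and lower semicontinuous. Fix $0<t<1/L_f$ and set
$$\Phi(x)=\min_u\Big\{f(x)+\langle\nabla f(x),u-x\rangle+\tfrac1{2t}\|u-x\|^2+h(u)\Big\}.$$
The minimum is attained because the function in braces is lower semicontinuous and coercive. Let $T(x)\in\operatorname{prox}_{th}(x-t\nabla f(x))$ be any minimizer, and let $F=I-T$ be the natural residual. In this setting we also use the Łojasiewicz form of the error bound: for some constants $\bar\varphi$ and $\kappa$,
$$|\Phi(x)-\bar\varphi|\le\kappa\, r(x)^{1+\gamma}\quad\text{for all }x\text{ near }\bar x.\tag{L$_\gamma$}$$

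**(C) General equations.** The map $F$ is Lipschitz, and $\operatorname{dist}(x,Z)\le\kappa r(x)$ for all $x$.

### 1.2 Previous results

Hu, Deng, Wu and Li [1] give a globalized semismooth Newton method for (B) with strongly prox-regular $h$. They prove superlinear convergence assuming, among other things, that the iterates converge to a *BD-regular* point, where all generalized Jacobians are nonsingular. This is the classical hypothesis [2], and nonsingularity conditions remain in use [4].

BD-regularity forces the solution to be isolated. For example, it fails at every solution of the Bose–Einstein problem tested in [1], which is invariant under $x\mapsto e^{i\theta}x$.

The natural replacement is (EB$_1$). It is the standard hypothesis for linear convergence of first-order methods [5], and it gives quadratic convergence for smooth equations [6]. For nonsmooth equations, the known results need more.

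- Hu, Tian, Pan and Wen [7] add smoothness of $F$ on a manifold, obtained for instance from strict complementarity.
- The LP-Newton method [8] needs an additional approximation property. For complementarity systems, an error bound for each smooth piece suffices [9].
- Ding, Feng and Li [10] and Ge, Chen and Jiang [11] use polyhedral structure to move to points with a nonsingular Jacobian. They treat polyhedral projection and convex–linear minimax problems, respectively.
- Proximal Newton methods converge superlinearly under (EB$_\gamma$) with $\gamma>1/2$ when $\nabla^2f$ is Lipschitz [12, 13]. These results need $h$ convex, and each step solves a nonsmooth subproblem to increasing accuracy.
- The closest result is SuperPolyak, by Charisopoulos and Davis [14]. It needs only semismoothness and (EB$_1$) when the solution is isolated. Otherwise it needs *(b)-regularity along $Z$*: for some $\eta>0$ and generalized gradients $g$ of $r$,
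$$|r(x)+\langle g(x),z-x\rangle|\le C\|z-x\|^{1+\eta}\quad\text{for all }x\text{ and all }z\in Z\text{ near }\bar x.\tag{1}$$

Condition (1) is a real restriction. *Under (EB$_1$), it fails at every relative boundary point $\bar x$ of a closed convex solution set.* To see this, take a unit normal $v$ to $Z$ at $\bar x$ with $v\in\operatorname{span}(Z-\bar x)$. Let $x=\bar x+sv$ with $s\downarrow0$. Applying (1) at $z=\bar x$ and at $z=\bar x+s(z'-\bar x)$ gives $\langle g(x),z'-\bar x\rangle\to0$ for each $z'\in Z$. Hence $\langle g(x),v\rangle\to0$, and (1) gives $r(x)=o(s)$. But $\operatorname{dist}(x,Z)=s$.

### 1.3 New results

Algorithm 1 is defined in Section 2. Its iterations combine a Newton-type *cycle* with a *base method*, which in (A) and (B) simply iterates $T$. It does not need to know the error-bound constant or the modulus of semismoothness.

**Theorem 1.** *Run Algorithm 1 from any point in setting (A), (B) or (C), and suppose it does not stop at a zero. Then $r(x_k)\to0$. In (A) and (C) the iterates converge. In (B), residual $\varepsilon$ is reached within $O(\varepsilon^{-2})$ proximal gradient steps and $O(\log(1/\varepsilon))$ cycles.*

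*Let $\bar x$ be an accumulation point at which $(F,J)$ is semismooth and (EB$_1$) holds. In (B), assume also that $\varphi$ is constant on $Z$ near $\bar x$. Then:*

1. *The whole sequence converges to $\bar x$, and $\|x_{k+1}-\bar x\|=o(\|x_k-\bar x\|)$. Under semismoothness of order $\alpha$ at $\bar x$,*
$$\|x_{k+1}-\bar x\|=O(\|x_k-\bar x\|^{1+\alpha}).$$
2. *Each iteration uses one singular value decomposition, at most $n-1$ rank-one corrections, and a number of base steps bounded independently of $k$.*
3. *Under strong semismoothness at $\bar x$, convergence is Q-quadratic and the base method is called only finitely often.*

The extra condition in (B) is the usual separation of stationary values [5]. It holds automatically if $\varphi$ is convex or semialgebraic, or if $\bar x$ is isolated in $Z$. Proposition 6 bounds the number of corrections by the degeneracy of $\bar x$ rather than by $n$.

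**Theorem 2 (optimal order).** *Consider the instances of (C) on $\mathbb R^n$ that are strongly semismooth at their zeros.*

1. *On each instance there is $c>0$ such that, for all large $\ell$, Algorithm 1 reaches residual at most $\exp(-c\,2^{\ell/n})$ within $\ell$ oracle calls.*
2. *For every deterministic method there is an instance on which, for all $\ell$, the $\ell$-th query has residual at least $256^{-2^{\ell/n}}$.*

**Theorem 3 (exact threshold).** *Let $\alpha,\gamma\in(0,1]$.*

1. *Suppose $\gamma(1+\alpha)>1$. Run Algorithm 2 of Section 6 in setting (A) or (B). Let $\bar x$ be an accumulation point at which $(F,J)$ is semismooth of order $\alpha$. Assume (EB$_\gamma$) at $\bar x$ in (A), and (L$_\gamma$) at $\bar x$ in (B). Then $x_k\to\bar x$ with R-order greater than one. Apart from a number of calls independent of $\varepsilon$, residual $\varepsilon$ is reached in $O(n\log\log(1/\varepsilon))$ oracle calls.*
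2. *Suppose $\gamma(1+\alpha)\le1$. For every deterministic method there is a one-dimensional convex instance of both (A) and (B), satisfying these hypotheses at its unique zero $\bar x$, on which the $\ell$-th query is at distance at least $8^{-\ell}$ from $\bar x$.*

**The main idea.** The usual analysis under an error bound compares $x_k$ with its nearest solution. That solution moves with $k$, which is why a uniform condition such as (1) appears. We compare instead with *the limit of the run*, a single point. The difficulty is that this limit may be much farther away than the nearest solution. Our safeguard is designed so that, whenever it is called, the rest of the run stays close to the current trial point. This forces that trial point to have been superlinearly accurate.

**Borrowed ideas.** The orthogonal rank-one steps are a variant of PolyakBundle [14]. First-order safeguards appear in [1, 14] and many earlier papers. The function $\Phi$ is the forward–backward envelope [15]. Section 4 adapts the Łojasiewicz length argument [16]. The lower bounds use resisting oracles [17], and Section 6 uses the determinant argument familiar from recursive least squares.

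## 2. The algorithm

Put $g(y)=J(y)^\top F(y)/r(y)$ if $r(y)>0$, and $g(y)=0$ otherwise. Then $\|g(y)\|\le\|J(y)\|$, and for $z\in Z$,
$$|r(y)-\langle g(y),y-z\rangle|\le\omega_z(\|y-z\|).\tag{2}$$

A cycle takes a truncated Newton step. It then makes corrections only in directions it has not yet used.

**Cycle$(x,\sigma)$.**

1. Let $\Sigma$ be the diagonal matrix of the singular values of $J(x)$ that exceed $\sigma$. Let $U,V$ contain the corresponding left and right singular vectors. Set
$$u_1=x-V\Sigma^{-1}U^\top F(x),\qquad P_1=I-VV^\top.$$
If there are no such singular values, set $u_1=x$ and $P_1=I$.
2. For $j=1,2,\dots$, let $p_j=P_jg(u_j)$. If $\|p_j\|\le\sigma$, return $u_j$. Otherwise make the *correction*
$$u_{j+1}=u_j-r(u_j)\frac{p_j}{\|p_j\|^2},\qquad P_{j+1}=P_j-\frac{p_jp_j^\top}{\|p_j\|^2}.$$

The $P_j$ are orthogonal projectors. If $V$ is empty, then $\|p_1\|\le\|J(x)\|\le\sigma$ and the cycle returns at once. Otherwise $\operatorname{rank}P_j\le n-j$. So the cycle always returns with $j\le n$.

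A correction needs one value of $F$, one product with $J^\top$, and $O(n^2)$ operations. For $m=n$ a whole cycle therefore takes $O(n^3)$ arithmetic operations, the same order as one dense Newton step.

**Base$(y,\varepsilon)$** returns a point of residual at most $\varepsilon$. In (A) and (B) it returns the first such point among $y,Ty,T^2y,\dots$. In (C) it scans the finite grids $(y+\frac\varepsilon i\mathbb Z^n)\cap\mathbb B(y,i\varepsilon)$ for $i=1,2,\dots$. Termination is shown in Section 4.

**Algorithm 1.** Choose $x_0$ and any $K_0,M_0>0$. While $r_k:=r(x_k)>0$:

1. Compute $w_k=\mathrm{Cycle}(x_k,1/K_k)$.
2. If $r(w_k)\le r_k$ and $\|w_k-x_k\|\le\min\{K_kr_k,\sqrt{r_k}\}$, set $y_k=w_k$. Otherwise set $y_k=x_k$. Let $\rho_k=r(y_k)$.
3. If $\rho_k\le\min\{r_k/10,\,M_kr_k^2\}$, set $x_{k+1}=y_k$, $K_{k+1}=K_k$ and $M_{k+1}=M_k$.
4. Otherwise call the iteration *safeguarded*, and set
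$$x_{k+1}=\mathrm{Base}(y_k,\rho_k/10),$$
$$K_{k+1}=\max\Big\{K_k,\frac{8\|x_{k+1}-y_k\|}{\rho_k}\Big\},\qquad M_{k+1}=\max\Big\{M_k,\frac{2\rho_k}{r_k^2}\Big\}.$$

By construction,
$$r_{k+1}\le\rho_k\le r_k,\qquad r_{k+1}\le r_k/10,\qquad \sum_k\|y_k-x_k\|<\infty.\tag{3}$$

## 3. Superlinear convergence

The first lemma does not use an error bound.

**Lemma 4.** *Let $z\in Z$ and $s=\|x-z\|$. Suppose $\|J\|\le L$ on $\mathbb B(z,2s)$, where $L\ge1$. Suppose also that $E:=(1+L/\sigma)^n\omega_z(2s)\le s$. Then $w=\mathrm{Cycle}(x,\sigma)$ satisfies*
$$\|w-x\|\le s+E,\qquad\|w-z\|\le s+E,\qquad r(w)\le\sigma\|w-z\|+E.$$

*Proof.* Put $\omega=\omega_z(2s)$, $Q_j=I-P_j$ and $\xi_j=\|Q_j(u_j-z)\|$. All steps leading to $u_j$ lie in the range of $Q_j$, so $P_j(u_j-x)=0$. Therefore
$$u_j-z=P_j(x-z)+Q_j(u_j-z),\qquad u_j-x=Q_j(u_j-z)-Q_j(x-z).$$
Both vectors thus have norm at most $s+\xi_j$.

We prove by induction that
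$$\omega+L\xi_j\le(1+L/\sigma)^j\omega.\tag{4}$$
Since $U^\top J(x)=\Sigma V^\top$,
$$V^\top(u_1-z)=\Sigma^{-1}U^\top\big(J(x)(x-z)-F(x)\big).$$
Hence $\xi_1\le\omega/\sigma$, which gives (4) for $j=1$.

Assume (4) for $j$. Then $\xi_j\le E\le s$, so $u_j\in\mathbb B(z,2s)$. By (2),
$$|r(u_j)-\langle p_j,u_j-z\rangle|\le\omega+|\langle g(u_j),Q_j(u_j-z)\rangle|\le\omega+L\xi_j.\tag{5}$$
If a correction is made, then $Q_j(u_{j+1}-z)=Q_j(u_j-z)$ and
$$\Big\langle\frac{p_j}{\|p_j\|},u_{j+1}-z\Big\rangle=\frac{\langle p_j,u_j-z\rangle-r(u_j)}{\|p_j\|}.$$
As $\|p_j\|>\sigma$, we get $\xi_{j+1}\le\xi_j+(\omega+L\xi_j)/\sigma$. This gives (4) for $j+1$.

At the returned index, $\xi_j\le\omega+L\xi_j\le E$ and $\|p_j\|\le\sigma$. The two distance bounds follow, and (5) gives the residual bound. ∎

The term $\sigma\|w-z\|$ in Lemma 4 is of first order. The next proposition removes it by taking $z$ to be the limit of the run.

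**Proposition 5.** *Suppose an infinite run of Algorithm 1, with any base method, satisfies*
$$\|x_{k+1}-y_k\|=O(\rho_k).\tag{6}$$
*Then $K_k$ is bounded and $x_k$ converges to a point $\bar x$. If $(F,J)$ is semismooth at $\bar x$, conclusions 1 and 3 of Theorem 1 hold.*

*Proof.* **Step 1: locating the limit.** By (6), $K_k$ increases to a finite limit $K$. The update rule gives $\|x_{k+1}-y_k\|\le K\rho_k/8$ for every $k$. Hence $\|x_{k+1}-x_k\|\le\frac98Kr_k$. By (3), the sequence converges to some $\bar x$, and
$$s_k:=\|x_k-\bar x\|\le\tfrac98\cdot\tfrac{10}9Kr_k=\tfrac54Kr_k.\tag{7}$$
In a safeguarded iteration, $r_{k+1}\le\rho_k/10$. Once $K_k\ge K/2$, every safeguarded iteration therefore satisfies
$$\|y_k-\bar x\|\le\tfrac18K\rho_k+\tfrac54Kr_{k+1}\le\tfrac14K\rho_k\le\tfrac12K_k\rho_k.\tag{8}$$
So far we have not used semismoothness or any property of the cycle.

Now assume semismoothness at $\bar x$. Then $\bar x\in Z$ by continuity. Let $L\ge1$ bound $\|J\|$ near $\bar x$. For large $k$ we have $r_k\le Ls_k+\omega_{\bar x}(s_k)$. Together with (7), this shows that $r_k$ and $s_k$ agree up to constant factors. It suffices to prove the rates for $r_k$.

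Put $E_k=(1+LK_k)^n\omega_{\bar x}(2s_k)$, so that $E_k=o(s_k)=o(r_k)$. For large $k$, Lemma 4 applies with $x=x_k$, $z=\bar x$ and $\sigma=1/K_k$.

**Step 2: safeguarded iterations.** Let $k$ be large and safeguarded. Suppose $w_k$ failed the test in step 2 of the algorithm. Then $y_k=x_k$, and (8) reads $s_k\le K_kr_k/2$. Lemma 4 gives
$$\|w_k-x_k\|\le2s_k\le K_kr_k\le\sqrt{r_k},$$
$$r(w_k)\le\frac{s_k+E_k}{K_k}+E_k\le\frac{r_k}2+o(r_k)\le r_k.$$
So $w_k$ passes the test, a contradiction.

Thus $y_k=w_k$. Lemma 4 and (8) now give
$$\rho_k\le\frac{\|y_k-\bar x\|}{K_k}+E_k\le\frac{\rho_k}2+E_k.$$
We conclude that
$$r_{k+1}\le\rho_k\le2E_k=o(r_k)\quad\text{for all large safeguarded }k.\tag{9}$$

**Step 3: the other iterations.** These satisfy $r_{k+1}\le M_kr_k^2$. By (3), (9) and the update rule, for all $k$,
$$M_{k+1}r_{k+1}\le\tfrac1{10}M_kr_k+o(1).$$
Hence $M_kr_k\to0$, and $r_{k+1}=o(r_k)$ along the whole sequence.

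Suppose semismoothness has order $\alpha$. By (7) and (9), there is $C$ with $\rho_j\le Cr_j^{1+\alpha}$ for all safeguarded $j$. Since $r_j$ decreases,
$$M_k\le\max\{M_0,\,2Cr_k^{\alpha-1}\}.$$
Thus $r_{k+1}=O(r_k^{1+\alpha})$ in both kinds of iteration.

If $\alpha=1$, then $M_k$ is bounded. A large safeguarded $k$ has $\rho_k\le r_k/10$ by (9), so it must have $\rho_k>M_kr_k^2$. Then $M_{k+1}>2M_k$. This can happen only finitely often. ∎

### The number of corrections

Let $\mathcal J$ be the compact set of all limits of $J(y)$ as $y\to\bar x$ with $y\notin Z$. Let $\nu$ be the least rank of a matrix in $\mathcal J$, and let $S$ be the sum of the row spaces of these matrices. Define
$$d=\dim S-\nu.$$
Let $\bar\sigma>0$ be the minimum over $\mathcal J$ of the $\nu$-th largest singular value, with $\bar\sigma=\infty$ if $\nu=0$.

**Proposition 6.** *In Proposition 5, assume semismoothness at $\bar x$ and $1/K_k<\bar\sigma$ for some $k$. Then all but finitely many cycles make at most $d$ corrections.*

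*Proof.* For large $k$, the matrix $V$ has at least $\nu$ columns. Suppose infinitely many cycles make at least $d+1$ corrections. In each, list the first $\nu$ columns of $V$, followed by $g(u_1),\dots,g(u_{d+1})$.

Each listed vector is at distance at least $\min\{1,1/K\}$ from the span of its predecessors. Each has the form $J(y)^\top a$ with $\|a\|\le\max\{1,K\}$ and $y\notin Z$. By the proof of Lemma 4, $y\in\mathbb B(\bar x,2s_k)$. A convergent subsequence of these lists gives $\nu+d+1$ independent vectors in $S$, a contradiction. ∎

We have $d=0$ at a BD-regular point, and also when $J$ is continuous at $\bar x$. In general, $d$ is at most the dimension of the sum of the row spaces of $A-A'$ over $A,A'\in\mathcal J$. For $h=\lambda\|\cdot\|_1$ and $f\in C^2$, with the Jacobian of Section 7, it is therefore at most the number of coordinates that violate strict complementarity.

## 4. The base method and the proof of Theorem 1

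### 4.1 Basic inequalities

In (A), averagedness gives $c>0$ such that
$$\|Tx-z\|^2\le\|x-z\|^2-c\,r(x)^2\qquad(x\in\mathbb R^n,\ z\in Z).\tag{10}$$

In (B), put $a=(1/t-L_f)/2>0$ and $b=(1/t+L_f)/2$. Lipschitz continuity of $\nabla f$ gives, for all $x,u$,
$$\varphi(Tx)+a\,r(x)^2\le\Phi(x)\le\varphi(u)+b\|u-x\|^2.$$
Consequently $\Phi\ge\inf\varphi$, $\Phi=\varphi$ on $Z$, and for all $x,y$,
$$\Phi(Tx)\le\Phi(x)-a\,r(x)^2,\tag{11}$$
$$\Phi(y)\le\Phi(x)+b\big(r(x)+\|y-x\|\big)^2.\tag{12}$$
For (12), use the upper bound at $y$ with $u=Tx$. By (10) and (11), Base terminates in both settings.

**Lemma 7.** *In (B), let $\bar x\in Z$. If (EB$_1$) holds at $\bar x$ and $\varphi$ is constant on $Z$ near $\bar x$, then (L$_1$) holds. The constancy assumption is automatic for semialgebraic $\varphi$.*

*Proof.* For $x$ near $\bar x$, choose $z\in Z$ with $\|x-z\|\le\min\{2\kappa r(x),\|x-\bar x\|\}$. Then $\Phi(z)=\varphi(\bar x)$. Applying (12) in both directions gives
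$$|\Phi(x)-\varphi(\bar x)|\le b(1+2\kappa)^2r(x)^2.$$

Points of $Z$ are critical for $\varphi$, and (12) shows that $\varphi$ is continuous on $Z$. A lower semicontinuous semialgebraic function has finitely many critical values [18]. Such a $\varphi$ is therefore locally constant on $Z$. ∎

### 4.2 Base steps are short

The next statement serves both of our algorithms.

**Proposition 8.** *In (A) or (B), consider sequences with $x_{k+1}=T^{N_k}y_k$, where $N_k\ge0$, and*
$$r(x_k)\le\varepsilon_k,\qquad r(x_{k+1})\le r(y_k)\le\varepsilon_k,\qquad\sum_k\|y_k-x_k\|<\infty.$$
*Suppose $\varepsilon_k\to0$ at least geometrically. Then in (A) the sequence $x_k$ converges.*

*Let $\bar x$ be an accumulation point satisfying (EB$_\gamma$) in (A), or (L$_\gamma$) in (B). Then $x_k\to\bar x$, and*
$$\|x_{k+1}-y_k\|=O(r(y_k)^\gamma),\qquad\sum_{j<N_k}r(T^jy_k)^2=O(r(y_k)^{2\gamma}).\tag{13}$$

*Proof for (A).* For $z\in Z$, (10) gives $\|x_{k+1}-z\|\le\|x_k-z\|+\|y_k-x_k\|$. So $\|x_k-z\|$ converges for every $z\in Z$. The sequence is bounded and its accumulation points lie in $Z$, so it converges. Then also $y_k\to\bar x$.

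Applying (10) with $z$ nearest to $y_k$ gives
$$\|x_{k+1}-y_k\|\le2\operatorname{dist}(y_k,Z),\qquad c\sum_{j<N_k}r(T^jy_k)^2\le\operatorname{dist}(y_k,Z)^2.$$
Now use (EB$_\gamma$).

*Proof for (B).* By (11) and (12),
$$\Phi(x_{k+1})\le\Phi(y_k)\le\Phi(x_k)+b(\varepsilon_k+\|y_k-x_k\|)^2.$$
The last terms are summable and $\Phi$ is bounded below. So $\Phi(x_k)$ and $\Phi(y_k)$ have a common limit. Applying (L$_\gamma$) along a subsequence tending to $\bar x$ shows that this limit is $\bar\varphi$.

Define
$$\psi(\tau)=\operatorname{sign}(\tau)|\tau|^{\gamma/(1+\gamma)},\qquad\Psi(x)=\psi(\Phi(x)-\bar\varphi).$$
Then $\Psi(Tx)\le\Psi(x)$ for all $x$, and both $\Psi(x_k)$ and $\Psi(y_k)$ tend to $0$.

Let (L$_\gamma$) hold on $B=\mathbb B(\bar x,3\delta)$. On $B$ we have $|\Psi|=O(r^\gamma)$. Also $r$ is bounded on $B$, because $ar^2\le\Phi-\inf\varphi$ and $\Phi$ is bounded above on $B$.

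Take $x\in B$ with $r=r(x)>0$. Every point of the interval $[\Phi(x)-\bar\varphi-ar^2,\ \Phi(x)-\bar\varphi]$ has absolute value $O(r^{1+\gamma})$. Hence $\psi'\ge c'/r$ almost everywhere on it, with $c'>0$ independent of $x$. Integrating over the interval and using (11), we obtain a constant $C$ such that
$$\|Tx-x\|=r(x)\le C\big(\Psi(x)-\Psi(Tx)\big)\qquad(x\in B).\tag{14}$$

Suppose $y_k\in\mathbb B(\bar x,2\delta)$ and $k$ is so large that $C(\Psi(y_k)-\Psi(x_{k+1}))<\delta$. Summing (14) shows inductively that $T^jy_k\in B$ for all $j\le N_k$. Therefore
$$\sum_{j<N_k}r(T^jy_k)\le C\big(|\Psi(y_k)|+|\Psi(x_{k+1})|\big)\le C'r(y_k)^\gamma.\tag{15}$$

Choose a large $k_0$ with $x_{k_0}\in\mathbb B(\bar x,\delta)$ and
$$\sum_{k\ge k_0}\big(\|y_k-x_k\|+C'\varepsilon_k^\gamma\big)<\delta.$$
By induction, $y_k\in\mathbb B(\bar x,2\delta)$ and (15) holds for all $k\ge k_0$. So the sequence has finite length and converges to $\bar x$. Both bounds in (13) follow from (15). ∎

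This proof does not require $\bar x$ to be a local minimizer.

### 4.3 Proof of Theorem 1

By (3), $r_k\le10^{-k}r_0$. This gives $r_k\to0$ and the bound on the number of cycles.

In (B), the moves from $x_k$ to $y_k$ increase $\Phi$ by at most $b\sum_k(r_k+\sqrt{r_k})^2<\infty$ in total. Each proximal gradient step from a point of residual greater than $\varepsilon$ lowers $\Phi$ by at least $a\varepsilon^2$. This gives the $O(\varepsilon^{-2})$ bound.

In (A) and (B), the accumulation point $\bar x$ is a zero, since $F$ is continuous there. Apply Proposition 8 with $\varepsilon_k=r_k$ and $\gamma=1$, using Lemma 7 in (B). We obtain $x_k\to\bar x$ and (6). Each base step starts at residual greater than $\rho_k/10$, so the second bound in (13) shows that $N_k$ is bounded.

In (C), let $\Lambda$ be a Lipschitz constant of $F$, and let $\varepsilon=\rho_k/10$. Some zero lies within $10\kappa\varepsilon$ of $y_k$, and a point of the $i$-th lattice lies within $\varepsilon\sqrt n/i$ of that zero. So the search succeeds once $i\ge\max\{\Lambda\sqrt n,\ 10\kappa+\sqrt n\}$. This gives (6) and a bound on the work of each call.

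In all three settings, Proposition 5 completes the proof. ∎

## 5. Proof of Theorem 2

**Upper bound.** By Theorem 1, eventually each iteration makes at most $n$ new oracle calls and satisfies $r_{k+1}\le Cr_k^2$. This proves part 1.

**Lower bound.** We construct
$$F(y)=\max_{1\le i\le n}|\zeta_i(y_i)|,$$
where each $\zeta_i:\mathbb R\to\mathbb R$ has a Lipschitz derivative with values in $[1/2,3/2]$. The oracle returns
$$J(y)=\operatorname{sign}(\zeta_i(y_i))\,\zeta_i'(y_i)\,e_i^\top$$
for the smallest maximizing index $i$. This is a Clarke generalized gradient.

Such an $F$ is Lipschitz, has a unique zero $\bar x$, and satisfies $F(y)\ge\frac12\|y-\bar x\|_\infty$. Taylor's formula for $\zeta_i$ gives strong semismoothness at $\bar x$. So $F$ belongs to the class.

*The functions.* Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]$, vanishes outside $(-1,1)$, and has $|\chi'|\le4$. Let $R_0=1/8$ and $R_{j+1}=R_j^2/2$, so that $R_j=2\cdot16^{-2^j}$.

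Start from $\zeta_i^0(u)=u$ and $c_i^0=0$. In stage $j$ we choose signs $s_i\in\{\pm1\}$ and set
$$\zeta_i^{j+1}(u)=\zeta_i^j(u)-s_iR_j^2\,\chi\Big(\frac{u-c_i^j}{R_j}\Big),\qquad c_i^{j+1}=c_i^j+s_iR_j^2.$$

Let $I_i^j=[c_i^j-R_j,\,c_i^j+R_j]$. The interval $I_i^{j+1}$ lies in the middle half of $I_i^j$. By induction, $\zeta_i^j(u)=u-c_i^j$ on $I_i^j$.

The $j$-th perturbation has first derivative bounded by $4R_j\le1/2$ and second derivative bounded by $\|\chi''\|_\infty$. For different $j$ these derivatives have disjoint supports. Hence, for any choice of signs, $\zeta_i^j$ converges in $C^1$ to a function $\zeta_i$ of the required kind.

*The adversary.* Stage $j$ answers queries $jn+1,\dots,(j+1)n$. At its start all $n$ signs are free. Given a query $q$, maximize $|\zeta_i^{j+1}(q_i)|$ over all $i$ and all values of $s_i$ still allowed, breaking ties by the smallest $i$. Fix the maximizing sign, and answer with the corresponding value and gradient. At the end of the stage, fix any remaining signs arbitrarily.

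Each query fixes at most one sign, so some $s_i$ is free at every query of the stage. There are two cases for such an index $i$.

- If $|q_i-c_i^j|\le R_j/2$, one of the two values $|q_i-c_i^j\mp R_j^2|$ is at least $R_j^2$.
- Otherwise monotonicity gives $|\zeta_i^{j+1}(q_i)|\ge R_j/2-R_j^2\ge R_j^2$.

Thus every value returned in stage $j$ is at least $R_j^2=2R_{j+1}$.

By the maximization rule, the answers are correct for the functions $\zeta_i^{j+1}$. Later stages change $\zeta_i^{j+1}$ only on $I_i^{j+1}$. On that interval, all later functions have absolute value at most $R_{j+1}$, by monotonicity. So later stages change neither the maximum at $q$, nor its smallest index, nor the gradient returned.

The answers are therefore those of the limit function $F$. Query $\ell$ belongs to a stage $j\le\ell/n$, so its residual is at least $R_j^2\ge256^{-2^{\ell/n}}$. ∎

## 6. Proof of Theorem 3

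### 6.1 The case $\gamma(1+\alpha)>1$

Choose exponents $\beta,\lambda,\theta$ and an integer $N=O(n)$ with
$$0<\beta<\gamma,\qquad1<\lambda<\theta<\beta(1+\alpha),\qquad N>n\,\frac{\theta-\beta}{\theta-\lambda}.$$
Put $\varepsilon_k=2^{-\lambda^k}$.

**Algorithm 2.** Use Base to obtain $x_0$ with $r(x_0)\le\varepsilon_0$. In stage $k$, put $R=\varepsilon_k^\beta$, $\eta=\varepsilon_k^\theta$ and $\mu=\eta^2/R^2$. For $j=0,\dots,N-1$, let $u_j$ minimize the quadratic
$$W_j(u)=\mu\|u-x_k\|^2+\sum_{i<j}\big(r(u_i)+\langle g(u_i),u-u_i\rangle\big)^2.$$
Let $x_{k+1}$ be the first $u_j$ with $\|u_j-x_k\|\le R$ and $r(u_j)\le\varepsilon_{k+1}$. If there is none, the stage *fails*, and $x_{k+1}=\mathrm{Base}(x_k,\varepsilon_{k+1})$.

*Convergence.* Set $y_k=x_{k+1}$ in successful stages and $y_k=x_k$ in failed ones. In a failed stage $r(x_k)>\varepsilon_{k+1}$, because $u_0=x_k$. So Proposition 8 applies. It gives $x_k\to\bar x$, and shows that a failed stage moves by $O(\varepsilon_k^\gamma)$.

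Every stage therefore moves by $O(\varepsilon_k^\beta)$, and $\|x_k-\bar x\|=O(\varepsilon_k^\beta)$. In a failed stage we have the better bound
$$\|x_k-\bar x\|=O(\varepsilon_k^\gamma+\varepsilon_{k+1}^\beta)=o(R).\tag{16}$$

*Only finitely many stages fail.* Consider a failed stage with $k$ large. The choice of $\theta$ gives $\omega_{\bar x}(2R)=o(\eta)$.

We claim that every $u_j$ lies in $\mathbb B(x_k,R)$. Suppose this holds for all $i<j$. By (2) and (16),
$$W_j(\bar x)\le\mu\|\bar x-x_k\|^2+N\omega_{\bar x}(2R)^2\le\eta^2.$$
Then $\mu\|u_j-x_k\|^2\le W_j(u_j)\le\eta^2$, which proves the claim. Since the stage fails, $r(u_j)>\varepsilon_k^\lambda$ for all $j<N$.

Write $g_j=g(u_j)$ and $H_j=\mu I+\sum_{i<j}g_ig_i^\top$. As $u_j$ minimizes $W_j$,
$$(u_j-\bar x)^\top H_j(u_j-\bar x)=W_j(\bar x)-W_j(u_j)\le\eta^2.$$
By (2) and the Cauchy–Schwarz inequality,
$$\varepsilon_k^\lambda<r(u_j)\le\eta+\langle g_j,u_j-\bar x\rangle\le\eta\Big(1+\sqrt{g_j^\top H_j^{-1}g_j}\Big).$$
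Hence
$$\frac{\det H_{j+1}}{\det H_j}=1+g_j^\top H_j^{-1}g_j\ge\tfrac12\varepsilon_k^{-2(\theta-\lambda)}.$$
Let $L$ bound $\|J\|$ near $\bar x$. Multiplying over $j<N$ gives
$$2^{-N}\varepsilon_k^{-2N(\theta-\lambda)}\le\frac{\det H_N}{\det H_0}\le\Big(1+\frac{NL^2}\mu\Big)^n=O\big(\varepsilon_k^{-2n(\theta-\beta)}\big).$$
By the choice of $N$, this is impossible for large $k$.

So all but finitely many stages use at most $N$ oracle calls. Since $r(x_k)\le2^{-\lambda^k}$ and $\|x_k-\bar x\|=O(2^{-\beta\lambda^k})$, part 1 follows. ∎

### 6.2 The case $\gamma(1+\alpha)\le1$

Let $G(u)=\operatorname{sign}(u)|u|^{1+\alpha}$. For $s=\pm1$, fix a strictly increasing $C^1$ function $G_s$ that equals $G(u)$ for $|u|\ge1$ and equals $G(u-s/2)$ for $|u-s/2|\le1/4$.

Put $R_j=8^{-j}$, $c_0=0$ and $I_j=[c_j-R_j,c_j+R_j]$. Let $F_0=G$ on $I_0$, extended affinely to a $C^1$ function. We maintain $F_j(u)=G(u-c_j)$ on $I_j$.

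When query number $j+1$ is made at $q$, choose $s=1$ if $q\le c_j$ and $s=-1$ otherwise. Set $c_{j+1}=c_j+sR_j/2$, and define
$$F_{j+1}(u)=R_j^{1+\alpha}G_s\big((u-c_j)/R_j\big)\ \text{ on }I_j,\qquad F_{j+1}=F_j\ \text{ elsewhere}.$$
Answer with $F_{j+1}(q)$ and $F_{j+1}'(q)$.

The query is at distance at least $3R_j/8$ from $I_{j+1}$. So later changes preserve the answer, and $q$ is at distance at least $8^{-(j+1)}$ from the common point $\bar x$ of the intervals.

Let $F=\lim F_j$. On $I_j\setminus I_{j+1}$ we have, uniformly in $j$,
$$|u-\bar x|\asymp R_j,\qquad|F(u)|\asymp R_j^{1+\alpha},\qquad0\le F'(u)=O(R_j^\alpha).$$
Thus $F$ is increasing, Lipschitz and $C^1$. The pair $(F,F')$ is semismooth of order $\alpha$ at $\bar x$, and (EB$_\gamma$) holds for every $\gamma\le1/(1+\alpha)$.

Multiply the whole construction by a fixed constant so that $F'\le1/2$. Then $I-F$ is averaged, and $F=f'$ for a convex function $f$ minimized at $\bar x$. With $h=0$ and $t=1$ we have $\Phi=f-F^2/2$. Hence
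$$|\Phi(u)-f(\bar x)|=O(|u-\bar x|^{2+\alpha})=O\big(r(u)^{1+1/(1+\alpha)}\big),$$
which gives (L$_\gamma$). This proves part 2. ∎

## 7. Consequences and scope

**Strongly prox-regular programs.** In the setting of [1], $f$ is $C^2$, $\varphi$ is coercive, and the proximal map is locally Lipschitz and semismooth at the relevant points. Take
$$J(x)=I-D\,(I-t\nabla^2f(x)),\qquad D\in\partial_B\operatorname{prox}_{th}(x-t\nabla f(x)).$$
By the chain rule, $(F,J)$ is semismooth. It is strongly semismooth if the proximal map is and $\nabla^2f$ is locally Lipschitz.

Accumulation points exist, because $\varphi(Tx_k)\le\Phi(x_k)$ is bounded above and $r_k\to0$. BD-regularity gives $r(x)\ge c\|x-\bar x\|$ near $\bar x$, so it is a special case of the hypotheses of Theorem 1. For semialgebraic data, an error bound at one accumulation point replaces both BD-regularity and the assumption that the iterates converge.

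**Problems needing no regularity assumption.** A continuous piecewise affine map satisfies (EB$_1$) at each of its zeros [19]. So, for small $t$, every bounded run terminates or converges Q-quadratically for least squares with SCAD or MCP penalties. The same holds for nonconvex quadratic programs that are bounded below.

The natural residual of the group lasso, with disjoint groups and positive weights, satisfies (EB$_1$) for every design matrix [20]. For this nonpolyhedral problem, every run terminates or converges Q-quadratically.

**Semidefinite programming.** Projection onto the semidefinite cone is strongly semismooth [21]. Apply Algorithm 1 to the Douglas–Rachford residual of a semidefinite program that has a KKT point. It converges Q-quadratically whenever (EB$_1$) holds at its limit. Uniqueness, nondegeneracy and strict complementarity are not required.

**Scope.** The rates are asymptotic and assume exact arithmetic. The constant in Lemma 4 can be exponential in the number of corrections, as is the corresponding constant in [14]. The grid search in (C) has a cost exponential in $n$; settings (A) and (B) do not use it. The lower bounds concern deterministic methods. Theorem 2 gives the optimal order for general equations, and it leaves open whether a higher order per call is possible within (A) or (B).
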